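\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Bifurcation of Nonlinear Bloch Waves]{A Short Proof of the
Bifurcation of Nonlinear Bloch Waves in the Gross--Pitaevskii Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

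\begin{abstract}
Dohnal and Uecker proved that reversible non-degenerate solutions of the
algebraic coupled mode equations generate nonlinear Bloch waves of the
periodic Gross--Pitaevskii equation, in any dimension and with an
$O(\eps^3)$ error in $H^s$. We obtain their theorem from a single
application of the implicit function theorem. To this end we add two terms
to the equation which make its linearization invertible and which vanish on
solutions. The argument uses neither the reversibility of the amplitudes nor
the reflection symmetry of the set of wave vectors, so both hypotheses can
be dropped.
\end{abstract}

\maketitle

\section{Introduction}

Standing waves of the Gross--Pitaevskii equation, a basic model for optical
lattices and Bose--Einstein condensates, have profiles $\phi$ satisfying
\begin{equation}\label{GP}
\omega\phi+\Delta\phi-V(x)\phi-\sigma|\phi|^2\phi=0,\qquad x\in\R^d .
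\end{equation}
Here $\omega,\sigma\in\R$, and $V$ is a real, locally integrable function of
period $2\pi$ in each variable. A \emph{nonlinear Bloch wave} (NLB) is a
solution of \eqref{GP} which is a finite sum of quasi-periodic functions.

Small NLBs were constructed in \cite{DPS} for separable potentials in two
dimensions, and in \cite{CP} for one component in one dimension. The general
result is due to Dohnal and Uecker \cite{DU}. They show that NLBs bifurcate
from the spectrum of $L=-\Delta+V$, with amplitudes governed by the
\emph{algebraic coupled mode equations} (ACMEs). Their proof expands every
component in Bloch waves and uses eigenvalue asymptotics to pass to weighted
sequence spaces. It then solves the two Lyapunov--Schmidt equations by two
fixed point arguments, and follows a conjugation symmetry through both. The
proof given here needs none of these steps.

\subsection{Linear Bloch waves}
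Let $\P=(-\pi,\pi]^d$ and $\B=(-1/2,1/2]^d$. A function $u$ is
\emph{$k$-quasi-periodic} if $u(x+2\pi e_m)=e^{2\pi\ri k_m}u(x)$ for
$m=1,\dots,d$. For $k\in\B$ we denote by
$\omega_1(k)\le\omega_2(k)\le\dots$ the eigenvalues of $L$ on the
$k$-quasi-periodic functions in $H^1_{\rm loc}(\R^d)$. The corresponding
eigenfunctions $\xi_n(\cdot,k)$, taken orthonormal in $L^2(\P)$, are the
Bloch waves.

\subsection{The Bifurcation Problem}
Fix $\sigma,\Omega\in\R$, a frequency $\omega_*$ in the spectrum of $L$, and
$N$ Bloch waves $\xi_j:=\xi_{n_j}(\cdot,k^{(j)})$ at this frequency. The
ACMEs are recalled in \S\ref{S:formal}, and the assumptions (H1)--(H5) of
\cite{DU} in \S\ref{S:ass}.

\begin{theorem}\label{T:main}
Under (H1)--(H5) there are $\eps_0,C>0$ with the following property. For
every non-degenerate solution $\bA\in\C^N$ of the ACMEs \eqref{ACME} and
every $\eps\in(0,\eps_0)$, equation \eqref{GP} with
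$\omega=\omega_*+\eps^2\Omega$ has a solution $\phi$ of the form
\eqref{ansatz} such that
\[
\Bigl\|\phi-\eps\sum_{j=1}^NA_j\xi_j\Bigr\|_{H^s(\P)}\le C\eps^3 .
\]
\end{theorem}

This contains \cite[Theorem 1]{DU}, which has two further hypotheses. The
first, (H6), is that the set of the $k^{(j)}$ is invariant under
$k\mapsto-k$ modulo $\Z^d$. The second is that $\bA$ is \emph{reversible},
i.e., that the amplitudes of the modes $(n,k)$ and $(n,-k)$ are complex
conjugate.

The proof replaces \eqref{GP} by the modified equation \eqref{mod}, which is
regular at $\eps=0$. The devices behind it are classical. Rescaling followed
by the implicit function theorem is the method of Crandall and Rabinowitz
\cite{CR}. Regularization by a finite rank term goes back to E.~Schmidt, see
\cite{VT}, and is related to the inflated systems of \cite{AB}. An
artificial term which a conservation law forces to vanish is a standard tool
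for continuing periodic orbits \cite{MFGDV}. For the persistence of
non-degenerate solutions of the reduced equation at a multiple eigenvalue we
refer to \cite{MS,MP}. The closest result of this kind is that of Correia
and Figueira \cite{CF}, who treat complex solutions for the Dirichlet
Laplacian by a Lyapunov--Schmidt reduction with a fixed phase and a complex
spectral parameter. Our contribution is to combine these devices in one
equation. The only outside results we use are the implicit function theorem,
basic facts on Sobolev spaces and Fredholm operators, and, to make the
constants independent of $\bA$, a finiteness theorem of Whitney.

\subsection{The Structure of the Paper}
After deriving the ACMEs in \S\ref{S:formal}, we fix the assumptions and the
function spaces in \S\ref{S:ass}. Theorem \ref{T:main} is proved in
\S\ref{S:proof}. In \S\ref{S:ex} we apply it to a non-reversible solution.

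\section{Formal Asymptotics}\label{S:formal}

With $\phi=\eps u$, $\omega=\omega_*+\delta\Omega$ and $\delta=\eps^2$,
equation \eqref{GP} reads
\begin{equation}\label{scaled}
L_*u=\delta f(u),\qquad L_*:=L-\omega_*,\qquad
f(u):=\Omega u-\sigma|u|^2u .
\end{equation}
At leading order we take $u=\sum_jA_j\xi_j$. Solvability at the next order
requires $f(u)$ to be orthogonal to each $\xi_j$. This gives the ACMEs
$\bF(\bA)=0$, that is,
\begin{equation}\label{ACME}
F_j(\bA):=\Omega A_j-\sigma\sum_{(\alpha,\beta,\gamma)\in\mathcal A_j}
A_\alpha\overline{A_\beta}A_\gamma
\int_\P\xi_\alpha\overline{\xi_\beta}\xi_\gamma\overline{\xi_j}\,dx=0
\end{equation}
for $j=1,\dots,N$, where $\mathcal A_j$ is the set of triples with
$k^{(\alpha)}-k^{(\beta)}+k^{(\gamma)}-k^{(j)}\in\Z^d$.

\begin{definition}
A solution $\bA$ of \eqref{ACME} is \emph{non-degenerate} if zero is a simple
eigenvalue of the real Jacobian $\bJ=D\bF(\bA)$ on $\C^N\cong\R^{2N}$.
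\end{definition}

Such an $\bA$ is nonzero, because $D\bF(0)=\Omega I$ has no simple
eigenvalue. Differentiating $\bF(e^{\ri\nu}\bA)=0$ at $\nu=0$ then shows
\begin{equation}\label{kerJ}
\ker\bJ=\R\,\ri\bA .
\end{equation}

\section{Solution Ansatz, Assumptions, Function Spaces}\label{S:ass}

Let $S_3(Y)=\{a-b+c:a,b,c\in Y\}$ and
\[
\Lambda:=\bigcup_{p\in\N}S_3^p(\{k^{(1)},\dots,k^{(N)}\})+\Z^d,
\qquad K:=\Lambda\cap\B .
\]
The union is increasing, so $\Lambda-\Lambda+\Lambda\subset\Lambda$. We look
for solutions
\begin{equation}\label{ansatz}
\phi=\sum_{k\in K}\phi_k,\qquad
\phi_k\in H^s_{\rm loc}(\R^d)\ \text{is $k$-quasi-periodic},
\end{equation}
under the following assumptions.
\begin{itemize}
\item[\bf(H1)] $V\in H^{s-2}(\P)$ for some $s>d/2$.
\item[\bf(H2)] $k^{(j)}\in\B$ and $\omega_{n_j}(k^{(j)})=\omega_*$ for
$j=1,\dots,N$.
\item[\bf(H3)] Each $k^{(j)}$ is listed with its multiplicity: the
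$\xi_l$ with $k^{(l)}=k^{(j)}$ form an orthonormal basis of the eigenspace at
$(k^{(j)},\omega_*)$.
\item[\bf(H4)] All $k^{(j)}$ have rational coordinates.
\item[\bf(H5)] If $k\in K$ and $\omega_n(k)=\omega_*$ for some $n$, then
$k\in\{k^{(1)},\dots,k^{(N)}\}$.
\end{itemize}
Sobolev spaces on the cell include the boundary conditions, as they do in
the description by Bloch coefficients in \cite{DU}. Thus (H1) means
$V\in H^{s-2}(\R^d/2\pi\Z^d)$. We may assume $s\ge1$. Indeed, otherwise
$d=1$, and since $L^1\subset H^{-1}$ on the circle we can raise $s$ to $1$,
which only strengthens the theorem.

Let $q$ be a common denominator of the coordinates of the $k^{(j)}$. Then
$\Lambda\subset q^{-1}\Z^d$, so $K$ is finite and, as observed in \cite{DU},
the functions \eqref{ansatz} are periodic. On the torus
$\T=\R^d/2\pi q\Z^d$ we set
\[
X^r:=\{u\in H^r(\T):\operatorname{supp}\hat u\subset\Lambda\},\qquad
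\langle u,v\rangle:=q^{-d}\int_\T u\overline v\,dx ,
\]
write $\|u\|^2=\langle u,u\rangle$, and extend $\langle\cdot,\cdot\rangle$ to
$X^{-1}\times X^1$ by duality. A function on $\T$ is $k$-quasi-periodic
exactly when its frequencies lie in $k+\Z^d$. Hence $X^s$ is precisely the
space of functions \eqref{ansatz}. Moreover, for $k$-quasi-periodic $u$ and
$k'$-quasi-periodic $v$ on $\T$,
\begin{equation}\label{orth}
\langle u,v\rangle=\int_\P u\overline v\,dx\ \ \text{if }k-k'\in\Z^d,
\qquad \langle u,v\rangle=0\ \ \text{otherwise}.
\end{equation}
In particular the $\xi_j$ are orthonormal. We denote their complex span by
$E$, and the orthogonal projection onto $E$ by
$\Pi u=\sum_j\langle u,\xi_j\rangle\xi_j$.

We use the Sobolev product law \cite[Theorem 8.3.1]{H}, carried over to $\T$
by a partition of unity: multiplication $H^a\times H^b\to H^c$ is bounded if
$a+b\ge0$, $c\le\min(a,b)$ and $c<a+b-d/2$. It shows that $H^s(\T)$ is an
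algebra and that
\begin{equation}\label{prod}
\|Vu\|_{H^{r-2}}\le C\|V\|_{H^{s-2}}\|u\|_{H^r}
\qquad\text{for } r=1 \text{ and } r=s.
\end{equation}

\begin{lemma}\label{L:lin}
The operator $L_*:X^s\to X^{s-2}$ is Fredholm of index zero with kernel $E$.
It satisfies $\Pi L_*=0$, and $\langle L_*u,u\rangle\in\R$ for $u\in X^s$.
\end{lemma}

\begin{proof}
The frequencies of $V$ lie in $\Z^d$, so $L_*$ preserves each class of
frequencies $k+\Z^d$. By \eqref{prod} it is bounded from $X^s$ to $X^{s-2}$
and from $X^1$ to $X^{-1}$. It is symmetric on $X^1$ because $V$ is real.
If $u=\sum_{k\in K}u_k\in X^1$ and $L_*u=0$, then $L_*u_k=0$ for each $k$.
By (H2), (H3) and (H5) the kernel in $X^1$ is therefore $E$. Symmetry now
gives $\Pi L_*=0$ and $\langle L_*u,u\rangle\in\R$.

Next, $1-\Delta:X^s\to X^{s-2}$ is an isomorphism. The difference
$L_*-(1-\Delta)$ is compact: this follows from Rellich's theorem if $V$ is a
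trigonometric polynomial, and then in general from \eqref{prod} by
approximation. So $L_*$ has index zero. Its range is annihilated by the $N$
independent functionals $\langle\cdot,\xi_j\rangle$, so its kernel in $X^s$
has dimension at least $N$. This kernel lies in $E$, and hence equals $E$.
\end{proof}

From now on we regard all spaces as real Banach spaces. Since $H^s(\T)$ is
an algebra and $\Lambda-\Lambda+\Lambda\subset\Lambda$, the map
$f:X^s\to X^s$ is a continuous polynomial, and thus smooth. Expanding the
cubic term and using \eqref{orth}, we get
\begin{equation}\label{PiF}
\Pi f\Bigl(\sum_{j=1}^NB_j\xi_j\Bigr)=\sum_{j=1}^NF_j(\bB)\xi_j
\qquad\text{for all }\bB\in\C^N .
\end{equation}

\section{Persistence, Proof of the Main Theorem}\label{S:proof}

Let $\bA$ be a non-degenerate solution of \eqref{ACME}, and let
$u_0:=\sum_jA_j\xi_j\ne0$. By \eqref{PiF} and \eqref{kerJ},
\begin{equation}\label{nondeg}
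\Pi f(u_0)=0,\qquad \{h\in E:\Pi f'(u_0)h=0\}=\R\,\ri u_0 .
\end{equation}
To fix the phase we put
\[
\ell(u):=\Im\langle u,u_0\rangle,\qquad g(u):=f(u)+\ri\,\ell(u)u .
\]
Then $\ell(u_0)=0$ and $\Pi g(u_0)=0$. As $\langle f(u),u\rangle$ is real,
we also have
\begin{equation}\label{charge}
\Im\langle g(u),u\rangle=\ell(u)\|u\|^2 .
\end{equation}
In place of \eqref{scaled} we solve
\begin{equation}\label{mod}
\boxed{\;G(u,\delta):=L_*u-\Pi g(u)-\delta g(u)=0.\;}
\end{equation}
The map $G:X^s\times\R\to X^{s-2}$ is smooth, and $G(u_0,0)=0$.

\medskip\noindent
\emph{Step 1: the added terms vanish on solutions.}
Suppose that $G(u,\delta)=0$ with $u\neq0$ and $\delta>0$. Applying $\Pi$
gives $(1+\delta)\Pi g(u)=0$, and hence $L_*u=\delta g(u)$. We pair this with
$u$ and take imaginary parts. By Lemma \ref{L:lin} and \eqref{charge} the
result is $0=\delta\,\ell(u)\|u\|^2$. Thus $\ell(u)=0$, and $u$ solves
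\eqref{scaled}.

\medskip\noindent
\emph{Step 2: the linearization is invertible.}
The derivative $D_uG(u_0,0)=L_*-\Pi g'(u_0)$ is a finite rank perturbation
of $L_*$. It has index zero, so we only need to show that it is injective.
Let $L_*h=\Pi g'(u_0)h$. Applying $\Pi$ shows that both sides vanish, i.e.,
\[
h\in E,\qquad \Pi g'(u_0)h=0 .
\]
Differentiating \eqref{charge} at $u_0$ in the direction $h$ yields
\[
\ell(h)\|u_0\|^2=\Im\langle g'(u_0)h,u_0\rangle+\Im\langle g(u_0),h\rangle=0,
\]
because $u_0$ and $h$ lie in $E$, while $g'(u_0)h$ and $g(u_0)$ are
orthogonal to $E$. So $\ell(h)=0$, and therefore $g'(u_0)h=f'(u_0)h$. By
\eqref{nondeg}, $h=c\,\ri u_0$ with $c\in\R$. Then
$0=\ell(h)=c\|u_0\|^2$, which gives $h=0$.

\medskip\noindent
\emph{Step 3: existence and error estimate.}
The implicit function theorem provides a smooth, locally unique curve
$u(\delta)\in X^s$ of solutions of \eqref{mod} with $u(0)=u_0$. For small
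$\delta$ we have $u(\delta)\ne0$ and
$\|u(\delta)-u_0\|_{H^s(\T)}\le C|\delta|$. By Step 1, for small $\eps>0$
the function $\phi:=\eps u(\eps^2)$ solves \eqref{GP}. It has the form
\eqref{ansatz}, and $\|\phi-\eps u_0\|_{H^s(\P)}\le C\eps^3$. This proves the
theorem for the given $\bA$.

\medskip\noindent
\emph{Step 4: the constants can be chosen independently of $\bA$.}
By phase invariance the same $\eps_0$ and $C$ serve for the whole circle
$\{e^{\ri\nu}\bA:\nu\in\R\}$, all of whose points are non-degenerate. At
each of them $D\bF$ has rank $2N-1$. Locally, the zero set $Z$ of $\bF$ is
thus contained in a smooth curve, and so coincides with the circle. Hence
the circle is a connected component of $Z$. A real algebraic set has only
finitely many connected components \cite{W}. We may therefore take the
smallest $\eps_0$ and the largest $C$ over finitely many circles. \qed

\begin{remark}\label{R:real}
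In the setting of \cite{DU} we recover real solutions. There (H6) holds and
$\xi_n(\cdot,-k)=\overline{\xi_n(\cdot,k)}$, so $\bA$ is reversible exactly
when $u_0$ is real. In that case $X^s$ and $E$ are invariant under
conjugation, $\ell(\overline u)=-\ell(u)$, and
$G(\overline u,\delta)=\overline{G(u,\delta)}$. By local uniqueness
$u(\delta)$ is real.
\end{remark}

\section{ACMEs for $N=2$: a Non-reversible Solution}\label{S:ex}

Let $d=2$, $\Omega=\sigma=\pm1$, $k^{(1)}=(1/2,0)$ and $k^{(2)}=(0,1/2)$, so
that $K=\{k^{(1)},k^{(2)}\}$. Suppose that $\omega_*$ is a simple eigenvalue
at both points, with real Bloch waves satisfying
\[
0<b:=\int_\P\xi_1^2\xi_2^2\,dx<a:=\int_\P\xi_1^4\,dx=\int_\P\xi_2^4\,dx .
\]
In Example B of \cite{DU} the computed values are $a\approx0.0901$ and
$b\approx0.003$. The ACMEs consist of
\[
A_1=(a|A_1|^2+2b|A_2|^2)A_1+bA_2^2\overline{A_1}
\]
and the same equation with the indices exchanged. They have the solution
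$\bA=(\rho,\ri\rho)$ with $\rho=(a+b)^{-1/2}$. The eigenvalues of $\bJ$ are
$0$, $-2\sigma$, $-2\sigma\rho^2(a-b)$ and $-4\sigma\rho^2b$, so $\bA$ is
non-degenerate. Theorem \ref{T:main} yields NLBs
$\phi=\eps\rho(\xi_1+\ri\xi_2)+O(\eps^3)$. No nonzero multiple of
$\xi_1+\ri\xi_2$ is real, so by Remark \ref{R:real} no phase rotation of
$\bA$ is reversible.

\end{document}
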